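\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IB}{\mathbb{B}}
\newcommand{\IM}{\mathbb{M}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Iin}{\mathbf{1}}
\newcommand{\RoeU}{\mathrm{C}^*_{\mathrm{u}}\mathrm{Univ}}
\newcommand{\kb}[2]{\lvert #1\rangle\langle #2\rvert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Matrix algebras in the universal Roe algebra]{Matrix algebras in the universal Roe algebra via averaging projections}
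\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
H. Nishikawa proved that $\prod_n\IM_n$ embeds into the universal Roe algebra. He did so by showing that a random copy of $\IM_n$ in $\IM_N$ is uniformly approximable by matrices of bounded width when $N$ is exponential in $n$.

We give a short proof of both statements. The point is that a Haar random projection of small rank is close to a fixed cubic polynomial in four averaging projections. This follows from one identity between conditional expectations and one variance computation. We also improve the failure probability to $\exp(-c\ve^2N)$.
\end{abstract}
\maketitle

\section{Introduction}
The uniform Roe algebra of a uniformly locally finite (ulf) coarse space $X$ is generated by the operators on $\ell_2X$ with controlled support \cite{Roe03}. Ozawa \cite{Oza25} showed that it contains no copy of $\prod_n\IM_n$ if the coarse structure comes from a metric. Answering a question of Farah, Nishikawa \cite{Nis26} showed that it does contain one for the largest ulf coarse structure on $\IN$, whose algebra was introduced by Manuilov \cite{Man19}. His proof discretizes the Ornstein--Uhlenbeck semigroup, rounds the result to a multigraph, and lowers the degree by a zig-zag product.

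Another construction of a ulf coarse space whose uniform Roe algebra contains $\prod_n\IM_n$ appears in the recent preprint \cite[Thm.~1.4]{Pre26}. It uses Fourier analysis, and products of averaging projections with an operator of width four. Only excerpts of that preprint were available to us. They concern the existence of an embedding, and we do not know whether the method also covers random embeddings.

This note gives a short proof of Nishikawa's main theorem, including its quantitative part. We keep his terminology.

\begin{defn}
\begin{itemize}
\item An operator on $\ell_2X$ is \emph{$d$-width} if each row and each column of its matrix has at most $d$ nonzero entries. It is \emph{$\ve$-$d$-width} if it lies within $\ve$ of a $d$-width operator in norm.
\item The \emph{universal Roe algebra} $\RoeU$ is the norm closure in $\IB(\ell_2\IN)$ of the operators that are $d$-width for some $d$.
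\item The \emph{averaging projection} of a partition of a finite set $X$ is the orthogonal projection of $\ell_2X$ onto the functions that are constant on each part.
\end{itemize}
\end{defn}

A uniformly random multiplicity-one $*$-homomorphism $\vp\colon\IM_n\to\IM_N$ is given by $\vp(a)=U(a\oplus0)U^*$, where $U\in\IM_N$ is a Haar unitary.

\begin{thmA}\label{main}
There is an embedding of $\prod_n\IM_n$ into $\RoeU$.

More precisely, there is an absolute constant $c>0$ such that each $\ve\in(0,1)$ admits $d,C\geq1$ with the following property. Let $n\geq1$ and $N\geq e^{Cn}$, and let $\vp\colon\IM_n\to\IM_N$ be a uniformly random multiplicity-one $*$-homomorphism. Then, with probability at least $1-\exp(-c\ve^2N)$, the matrices $\vp(a)$ are $\ve$-$d$-width for all contractions $a\in\IM_n$ simultaneously.
\end{thmA}

Enlarging $C$ so that $e^{-C}\leq c\ve^2$, we recover the bound $1-\exp(-N/e^{Cn})$ of \cite[Thm.~A]{Nis26}, with the same size $N=\exp(O_\ve(n))$.

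\subsection*{Acknowledgements}
Several ideas below are due to Nishikawa \cite{Nis26}: the reduction to projections, the coordinatewise rounding of a Gaussian vector, the use of expanders on the cells of a partition, the extraction of the linear term of a noise operator, and the final Borel--Cantelli argument. Products of averaging projections also occur in \cite{Pre26}. Writing a Markov operator as a product of conditional expectations is an old idea, see \cite{Rot62}. Randomized rounding to a sign and the expansion of a product noise operator are standard, see \cite{ODo14}. Our contribution is to combine them in Lemmas~\ref{model} and~\ref{sample}.

\subsection*{Outline of the proof}
On a Gaussian space with one extra uniform coordinate, we approximate the projection onto the linear functions by a polynomial in four conditional expectations. Evaluation at $N$ random points carries the former to a Haar random projection, and the latter to averaging projections. It almost preserves the relation between them because it is almost isometric.

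This replaces the Ornstein--Uhlenbeck semigroup, the Chernoff estimates on cells, the integer rounding of the transition matrix, and the matching of points in \cite{Nis26}. We quote two standard results: the existence of expanders and concentration of measure on the unitary group.

\subsection*{Notations}
We write $[N]=\{1,\dots,N\}$, and $\kb{\xi}{\eta}$ for the rank-one operator $\xi\eta^*$. For $T\in\IM_N$, let $\rho_d(T)$ be the norm distance from $T$ to the closed set of $d$-width matrices. Thus $T$ is $\ve$-$d$-width exactly when $\rho_d(T)\leq\ve$. The function $\rho_d$ is $1$-Lipschitz and absolutely homogeneous, and $\rho_{d+d'}(T+T')\leq\rho_d(T)+\rho_{d'}(T')$. A product of a $d$-width and a $d'$-width matrix is $dd'$-width.

\section{Proof of Theorem A}
The main step is an estimate in expectation for a single projection. Concentration of measure then supplies the probability bound and the uniformity in $a$.

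\subsection{Reduction to one projection}

\begin{prop}\label{key}
For each $\ve\in(0,1)$ there are $d_0,C_0\geq1$ such that a Haar random projection $R\in\IM_N$ of rank $n$ satisfies $\IE[\rho_{d_0}(R)]\leq\ve$ whenever $N\geq e^{C_0n}$.
\end{prop}

We use the following inequality \cite[Cor.~17]{MM13}. If $U\in\IM_N$ is a Haar unitary and $F$ is a real function on the unitary group that is $\lambda$-Lipschitz for the Hilbert--Schmidt metric, then
\begin{equation}\label{conc}
\IP\bigl[F(U)\geq\IE[F(U)]+\eta\bigr]\leq\exp\bigl(-N\eta^2/(12\lambda^2)\bigr)\qquad(\eta>0).
\end{equation}

\begin{proof}[Proof of Prop \ref{key} $\Rightarrow$ the second assertion of Thm A]
Put $\eta=\ve/16$, take $d_0,C_0$ from Proposition~\ref{key} for $\eta$, and let $N\geq e^{Cn}$ with $C\geq C_0$. For a projection $p\in\IM_n$, the matrix $\vp(p)$ is a Haar random projection of rank at most $n$, and $\rho_{d_0}(\vp(p))$ is a $2$-Lipschitz function of $U$. By \eqref{conc},
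\[\IP[\rho_{d_0}(\vp(p))\geq2\eta]\leq\exp(-N\eta^2/48).\]
By volume comparison in the self-adjoint matrices, the set of projections in $\IM_n$ has an $\eta$-net of size at most $(1+2/\eta)^{n^2}$. Since $N\geq C^2n^2/2$, this size is at most $\exp(N\eta^2/96)$ if $C$ is large in terms of $\ve$. Hence, with probability at least $1-\exp(-N\eta^2/96)$, we have $\rho_{d_0}(\vp(p))\leq3\eta$ for every projection $p$.

Assume this, and put $m=\lceil1/\eta\rceil$. A positive contraction $b$ is within $\eta$ of the average of its spectral projections $\Iin_{[l/m,1]}(b)$, $l\in[m]$. So $\rho_{md_0}(\vp(b))\leq4\eta$. Any contraction has the form $a=b_1-b_2+i(b_3-b_4)$ with positive contractions $b_j$, and therefore $\rho_{4md_0}(\vp(a))\leq16\eta=\ve$.
\end{proof}

\subsection{Proof of Prop \ref{key}}

We begin with the standard consequence of the existence of expanders.

\begin{lem}\label{expander}
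For each $\delta\in(0,1)$ there is $D$ such that every averaging projection is within $\delta$ of a $D$-width contraction.
\end{lem}

\begin{proof}
Fix an even $r\geq4$ with $2\sqrt{r-1}+1\leq\delta r$. By \cite[Thm.~1.1]{Fri08}, for all $m\geq m_0(r)$ there is an $r$-regular multigraph on $m$ vertices whose adjacency matrix has norm at most $2\sqrt{r-1}+1$ on the orthogonal complement of the constants. An averaging projection is a direct sum of blocks, each projecting onto the constants. Replace each block of size $m\geq m_0(r)$ by such an adjacency matrix divided by $r$, and take $D=\max(r,m_0(r))$.
\end{proof}

Let $\Omega=\IC\times[-1,1]$ be the probability space whose coordinates $g,u$ are independent, with $g$ a standard complex Gaussian ($\norm{g}_2=1$) and $u$ uniform. Identify $L^2(\Omega)^{\otimes n}$ with $L^2(\Omega^n)$. For $h\in L^2(\Omega)$ and $S\subset[n]$, set
\[h_S(\omega_1,\dots,\omega_n)=\prod_{l\in S}h(\omega_l),\qquad L_h\colon\IC^n\to L^2(\Omega^n),\quad L_he_l=h_{\{l\}}.\]
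If $h$ has mean zero, the functions $h_S$ are pairwise orthogonal with norms $\norm{h}_2^{\abs{S}}$, and so $\norm{L_h}=\norm{h}_2$. In particular $L_g$ is an isometry, and $Q=L_gL_g^*$ is a projection of rank $n$.

For $t>0$, consider the noncommutative polynomial
\[\Psi_t(x_0,x_1,x_2,x_3)=t^{-2}\sum_{j,k\in\{1,2\}}i^{j-k}(x_jx_3x_k-x_0),\qquad i=\sqrt{-1}.\]

\begin{lem}\label{model}
For each $\ve\in(0,1)$ there are $t\in(0,1)$ and four finite partitions of $\Omega$, with conditional expectations $E_0,\dots,E_3$, such that for every $n$ the projections $P_j=E_j^{\otimes n}$ satisfy
\[\norm{Q-\Psi_t(P_0,P_1,P_2,P_3)}\leq6\ve.\]
\end{lem}

\begin{proof}
Let $f_1$ and $f_2$ be the real and imaginary parts of $g$, rounded towards zero to a finite grid symmetric about $0$. They are independent and have mean zero, and $f=f_1+if_2$ satisfies $\norm{f}_2\leq1$. Take the grid so long and so fine that $\norm{f-g}_2\leq\ve$. Choose $t\in(0,\ve]$ with $t\abs{f_1+f_2}\leq1$ everywhere, and define
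\[s=\operatorname{sign}\bigl(u+t(f_1+f_2)\bigr).\]
Then $\IE[s\mid g]=t(f_1+f_2)$. In particular, $s$ is a $\pm1$-valued function of mean zero.

Let $E_0,E_1,E_2,E_3$ be the conditional expectations given $\Iin,f_1,f_2,s$, respectively. We have $E_0=\kb{\Iin}{\Iin}$ and $E_3=E_0+\kb{s}{s}$. By independence, $E_js=tf_j$ for $j=1,2$. Therefore
\[E_jE_3E_k=\kb{\Iin}{\Iin}+t^2\kb{f_j}{f_k}\qquad(j,k\in\{1,2\}).\]
Taking the $n$-th tensor power gives
\[P_jP_3P_k=\sum_{S\subset[n]}t^{2\abs{S}}\kb{(f_j)_S}{(f_k)_S}.\]
The empty set contributes $P_0$, and the singletons contribute $t^2L_{f_j}L_{f_k}^*$. The remaining terms add up to an operator of norm at most $t^4$, because both $((f_j)_S)_S$ and $((f_k)_S)_S$ are orthogonal families in the unit ball. Since $L_fL_f^*=\sum_{j,k}i^{j-k}L_{f_j}L_{f_k}^*$, we obtain
\[\norm{L_fL_f^*-\Psi_t(P_0,P_1,P_2,P_3)}\leq4t^2\leq4\ve.\]
Finally, $\norm{Q-L_fL_f^*}\leq2\norm{L_{g-f}}\leq2\ve$.
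\end{proof}

Next we pass from $\Omega^n$ to $[N]$. Let $K\subset L^2(\Omega)$ be a finite-dimensional subspace contained in $L^4(\Omega)$. Given independent random points $\omega^1,\dots,\omega^N$ of $\Omega^n$, define
\[J\colon K^{\otimes n}\to\ell_2^N,\qquad(Jh)(x)=N^{-1/2}h(\omega^x).\]
(We fix representatives of a basis of $K$; the choice matters only on a null event.) For a projection $P$ on $K^{\otimes n}$, let $\widehat P\in\IM_N$ be the projection onto the range of $JP$.

\begin{lem}\label{sample}
There is $\kappa\geq1$, depending only on $K$, with the following property. For $\delta\in(0,1)$, outside an event of probability at most $\kappa^n/(N\delta^2)$, there is an isometry $W\colon K^{\otimes n}\to\ell_2^N$ such that
\[\norm{\widehat P-WPW^*}\leq4\delta\quad\text{for every projection $P$ on $K^{\otimes n}$}.\]
\end{lem}

\begin{proof}
Take an orthonormal basis $(\phi_a)$ of $K$ and put $\kappa=\int_\Omega(\sum_a\abs{\phi_a}^2)^2$. Let $(\phi_\alpha)$ be the product basis of $K^{\otimes n}$. The $(\alpha,\beta)$-entry of $J^*J$ is the average of $N$ independent copies of $\overline{\phi_\alpha}\phi_\beta$, whose mean is the corresponding entry of the identity. Adding the variances, we get
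\[\IE\bigl[\norm{J^*J-1}_{\mathrm{HS}}^2\bigr]\leq\frac1N\sum_{\alpha,\beta}\int_{\Omega^n}\abs{\phi_\alpha\phi_\beta}^2=\frac{\kappa^n}{N}.\]
By Markov's inequality, $\norm{J^*J-1}\leq\delta$ outside an event of the stated probability.

In that case $W=J(J^*J)^{-1/2}$ is an isometry with $\norm{J-W}\leq\delta$, so $\norm{JPJ^*-WPW^*}\leq3\delta$. The nonzero eigenvalues of $JPJ^*$ are those of $PJ^*JP$, which lie in $[1-\delta,1+\delta]$. Hence $\norm{\widehat P-JPJ^*}\leq\delta$.
\end{proof}

\begin{proof}[Proof of Prop \ref{key}]
It suffices to obtain the bound $9\ve$. Take $t$ and $E_0,\dots,E_3$ from Lemma~\ref{model}, and let $K$ be spanned by $g$ and the ranges of the $E_j$. Since $\Iin\in K$, the projections $Q,P_0,\dots,P_3$ all have range in $K^{\otimes n}$. Put $\delta=\ve t^2/80$, and take $D$ and $\kappa$ from Lemmas~\ref{expander} and~\ref{sample}. None of $t,\delta,D,\kappa$ depends on $n$ or $N$. We make two observations.
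\begin{itemize}
\item The $N\times n$ matrix $JL_g$ has i.i.d.\ complex Gaussian entries. So $R=\widehat Q$, the projection onto its range, is a Haar random projection of rank $n$.
\item The range of $P_j$ is spanned by the indicators of the cells $B$ of a finite partition of $\Omega^n$. So $\widehat P_j$ is the averaging projection of the partition of $[N]$ into the sets $\{x:\omega^x\in B\}$.
\end{itemize}
By Lemma~\ref{expander}, there are $D$-width contractions $A_j$ with $\norm{A_j-\widehat P_j}\leq\delta$. The matrix $A=\Psi_t(A_0,\dots,A_3)$ is $d_0$-width for $d_0=4D^3+D$.

Suppose that the isometry $W$ of Lemma~\ref{sample} exists. Then $\norm{A_j-WP_jW^*}\leq5\delta$. The map $T\mapsto WTW^*$ is a $*$-homomorphism, so comparing the two values of $\Psi_t$ term by term gives
\[\norm{A-W\Psi_t(P_0,\dots,P_3)W^*}\leq4t^{-2}(15\delta+5\delta)=\ve.\]
Together with Lemma~\ref{model} and $\norm{R-WQW^*}\leq4\delta\leq\ve$, this yields
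\[\rho_{d_0}(R)\leq\norm{R-A}\leq8\ve.\]
On the exceptional event we still have $\rho_{d_0}(R)\leq1$. Therefore
\[\IE[\rho_{d_0}(R)]\leq8\ve+\frac{\kappa^n}{N\delta^2}\leq9\ve\]
as soon as $N\geq e^{C_0n}$, where $e^{C_0}=\kappa/(\ve\delta^2)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Only the embedding remains to be constructed. Choose integers $N_n\geq n$ with $n^{-1}\log N_n\to\infty$, and identify $\IN$ with $\bigsqcup_n[N_n]$. Take uniformly random multiplicity-one $*$-homomorphisms $\vp_n\colon\IM_n\to\IM_{N_n}$. Then $\Phi((a_n)_n)=\bigoplus_n\vp_n(a_n)$ is an injective $*$-homomorphism from $\prod_n\IM_n$ to $\IB(\ell_2\IN)$.

Fix $\ve\in(0,1)$. The second assertion applies to $\vp_n$ for all large $n$, and the failure probabilities are summable. So, almost surely, all but finitely many $\vp_n$ send every contraction to an $\ve$-$d$-width matrix. The finitely many other blocks have finite size. Hence, almost surely, $\Phi$ sends every contraction to within $\ve$ of an operator of finite width. Applying this to $\ve=1/2,1/3,\dots$ shows that the range of $\Phi$ lies in $\RoeU$ almost surely.
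\end{proof}

\begin{rem}
The existence of an embedding does not need \eqref{conc}. If $N_n\geq\exp(n^3)$, the exceptional probability $\kappa^n/(N_n\delta^2)$ in the proof of Proposition~\ref{key} remains summable after a union bound over a net of $\exp(O_\ve(n^2))$ projections. For that statement, the existence of expanders is the only non-elementary input.
\end{rem}

\end{document}
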